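# Where Polynomial Kernels for Dominating Set End: A Dichotomy, and the Case of Weakly Closed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a graph class *tame* if its closed neighborhoods avoid large co-matchings, double ladders and binary trees of nested sets. We show that $k$-Dominating Set has a polynomial kernel on every tame class. This strictly extends the known kernels for biclique-free and semi-ladder-free classes. The condition is exact: if a hereditary class is not tame, then taking disjoint unions and adding a 5-degenerate graph rules out a polynomial kernel, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Under the same assumption we show that the problem has no polynomial kernel on weakly 5-closed graphs, which settles the open case of weakly closed graphs. On weakly closed graphs that exclude a fixed trivially perfect induced subgraph, a polynomial kernel does exist.

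## 1 Introduction

An instance of $k$-Dominating Set is a graph $G$ with a positive integer $k$, and the question is whether at most $k$ closed neighborhoods cover $V(G)$. The problem is W[2]-complete with parameter $k$, so fixed-parameter tractable (FPT) algorithms and kernels are sought on restricted classes. A *polynomial kernel* is a polynomial-time algorithm that returns an equivalent instance of size $k^{O(1)}$. We do not require the output graph to lie in the input class. Our lower bounds hold even if the output is an instance of another problem.

Alon and Gutner [1] proved that the problem is FPT on $d$-degenerate graphs. Philip, Raman and Sikdar [20] found polynomial kernels for these graphs, and more generally for graphs with no $K_{i,j}$ subgraph. The exponent for $d$-degenerate graphs must be quadratic in $d$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ [6]. The FPT algorithm and the kernel were later extended to semi-ladder-free classes by Fabiański et al. [11] and Guillemot [15].

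FPT algorithms have since gone further. They exist for all monadically dependent classes [10], and for classes that exclude co-matchings and double ladders, as shown by Cheng, Mock and Rossmanith [5]; see also [9]. Polynomial kernels cannot follow all the way, since they are unlikely to exist for bounded twin-width [4].

A prominent undecided case is that of the *weakly closed* graphs of Fox et al. [14], a generalization of degenerate graphs that allows large cliques. Lokshtanov and Surianarayanan [17] showed that the problem is FPT on them. Koana, Komusiewicz and Sommer [16] gave polynomial kernels in special cases, including split and bipartite graphs, and left the general case open. Table 1 summarizes the situation.

| Graph class | Polynomial kernel |
|---|---|
| $d$-degenerate, $K_{i,j}$-free | yes [20] |
| Semi-ladder-free | yes [15] |
| Weakly closed and split or bipartite | yes [16] |
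| Weakly closed, excluding a trivially perfect graph | yes † |
| $\mathcal C^{+d}$ with $\mathcal C$ tame | yes † |
| $\mathcal C^{+5}$ with $\mathcal C$ hereditary and not tame | no † |
| Weakly 5-closed | no † |
| Bounded twin-width | no [4] |

**Table 1.** Kernels for $k$-Dominating Set. A dagger indicates a new result. Negative entries assume $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$.

**Our Results.** Consider three set systems, which we call the *patterns of order $h$*.

- The *co-matching* $C_h$ has points $1,\dots,h$. Its sets are the complements of single points.
- The *double ladder* $D_h$ has points $1,\dots,h$. Its sets are the nonempty sets of the form $\{j:j<i\}$ or $\{j:j>i\}$, for $1\le i\le h$.
- The *tree* $T_h$ has point set $\{0,1\}^h$. For each nonempty string $w$ of length at most $h$, it has the set of points with prefix $w$.

A pattern *occurs* in $G$ if its points can be identified with a set $Y\subseteq V(G)$ so that each of its sets equals $N[v]\cap Y$ for some vertex $v$. We say that $v$ *represents* that set. A graph is *$h$-tame* if none of $C_h,D_h,T_h$ occurs in it. A class is *tame* if, for some $h$, all its members are $h$-tame.

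For a class $\mathcal C$, let $\mathcal C^{+d}$ consist of the graphs obtained from a disjoint union of members of $\mathcal C$ by adding new vertices and then a set of edges that forms a $d$-degenerate graph. We prove the following.

1. If $\mathcal C$ is tame, then $k$-Dominating Set has a polynomial kernel on $\mathcal C^{+d}$ for every $d$. If $\mathcal C$ is hereditary and not tame, then it has none on $\mathcal C^{+5}$, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
2. The same boundary appears without any complexity assumption. The number of vertices whose domination must be checked is polynomial in $k$ on tame classes, and reaches $2^k$ on all other classes (Theorem 1).
3. Weakly closed graphs that exclude a trivially perfect induced subgraph are tame. On all weakly 5-closed graphs there is no polynomial kernel, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

The closure in the first result is needed: interval graphs are not tame, yet the problem is polynomial-time solvable on them. The lower bound in the third result does not follow from the first, because adding sparse edges can destroy weak closure. It needs a separate construction, based on progression-free sets.

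Each large pattern contains a long *semi-ladder*: vertices $v_i,y_i$ with $y_i\notin N[v_i]$ and $y_j\in N[v_i]$ for $j<i$. So semi-ladder-free classes, including $K_{i,j}$-free classes, are tame. The inclusion is strict. Threshold graphs contain arbitrarily long semi-ladders, and they are tame by the third result.

**Organization of the rest of the paper.** Section 2 gives the kernel and Section 3 the dichotomy. Sections 4 and 5 treat weakly closed graphs. Section 6 lists open problems.

**Notation.** Graphs are finite and simple. We write $N[v]$ and $N[S]$ for closed neighborhoods, and $[n]=\{1,\dots,n\}$. A class is *hereditary* if it is closed under induced subgraphs. A node of a rooted tree counts as its own ancestor. We identify the complete binary tree of depth $h$ with the binary strings of length at most $h$, and order its leaves lexicographically.

Each pattern contains the smaller patterns of its kind. Hence, in a class that is not tame, one of the three kinds occurs with every order. We assume $h\ge2$ throughout.

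## 2 A Polynomial Kernel for Tame Graphs

As in [20], we work with colored instances. Every vertex is black or white, and a *solution* is a set of at most $k$ vertices that dominates the set $B$ of black vertices. Initially all vertices are black.

### 2.1 The reduction rules and the kernelization algorithm

The algorithm applies Rule 1 exhaustively and then Rule 2 exhaustively. Rule 1 computes a domination core in the sense of Dawar and Kreutzer [7]; see also [17] for cores in weakly closed graphs. It uses the greedy algorithm for Set Cover. If at most $n$ points can be covered by $k$ sets, this algorithm uses at most $k(1+\ln n)$ sets.

**Rule 1.** Let $y\in B$. Run the greedy algorithm to dominate $B\setminus\{y\}$ with vertices outside $N[y]$. If this is impossible, or takes more than $k(1+\ln|B|)$ vertices, color $y$ white.

When the rule applies, every set of at most $k$ vertices that dominates $B\setminus\{y\}$ meets $N[y]$. So the solutions do not change.

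**Rule 2.** If $u$ is white and $N[u]\cap B=N[v]\cap B$ for another vertex $v$, delete $u$.

A solution can use $v$ in place of $u$, so this rule is correct too.

To remove the colors, add a vertex $z$ adjacent to all white vertices, add a vertex $z'$ adjacent only to $z$, and increase $k$ by one. Every dominating set contains $z$ or $z'$, and neither dominates a black vertex. Hence the new instance is equivalent.

### 2.2 Critical sets and kernel size

**Definition 1.** A set $Y\subseteq V(G)$ is *$k$-critical* if for every $y\in Y$ there is a set $S_y$ of at most $k$ vertices with $Y\setminus N[S_y]=\{y\}$.

Thus a black set is $k$-critical exactly when none of its vertices can be made white without creating a new solution. Subsets of $k$-critical sets are $k$-critical.

**Lemma 1.** *Suppose that $C_h$ does not occur in $G$. Let $k,m\ge1$ and let $Y$ be $k$-critical with $|Y|\ge hkm$. Then there are vertices $u,v$ such that $Y\cap(N[u]\setminus N[v])$ and $Y\cap(N[v]\setminus N[u])$ both have at least $m$ elements.*

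*Proof.* Suppose not. For $y\in Y$, let $u_y\in S_y$ dominate the most vertices of $Y$. For any other $v\in S_y$ we have
$$|Y\cap(N[v]\setminus N[u_y])|\le|Y\cap(N[u_y]\setminus N[v])|,$$
so the left side is less than $m$. Therefore $M_y=Y\setminus N[u_y]$ has at most $1+(k-1)(m-1)\le km$ elements.

Since $y\in M_y$, the sets $M_y$ cover $Y$. An inclusion-minimal subcover has at least $|Y|/(km)\ge h$ members, and each has a point that lies in no other member. Any $h$ of these points, with the corresponding vertices $u_y$, form an occurrence of $C_h$. ∎

A *copy* of the binary tree of depth $D$ inside that of depth $H$ is given by a map $\phi$ on nodes that sends leaves to leaves, and such that $\phi(wb)$ has prefix $\phi(w)b$ for $b\in\{0,1\}$. The *shape* of a set of leaves is the ordered binary tree that it spans, with nodes of one child suppressed. We use the Ramsey theorem for such trees.

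**Fact 1** ([18]; see also [3]). *For all $r,c,D$ there is an $H$ with the following property. Whenever the sets of at most $r$ leaves of the depth-$H$ tree are colored with $c$ colors, there is a copy of the depth-$D$ tree in which the color of each such set depends only on its shape.*

**Lemma 2.** *For every $h$ there is an $H$ such that every $k$-critical set in an $h$-tame graph has fewer than $(hk)^H$ vertices.*

*Proof.* Take $H$ from Fact 1 with $r=3$, $c=4$ and $D=2h$. Suppose that $Y$ is $k$-critical and $|Y|\ge(hk)^H$.

Apply Lemma 1 to $Y$, then to each of the two resulting subsets, and so on for $H$ rounds, losing a factor $hk$ in each round. Pick a point from each final subset. These points are the leaves of a binary tree. Each inner node $w$ has two vertices $L_w,R_w$ such that:

- $L_w$ dominates all leaves below $w0$ and none below $w1$;
- $R_w$ dominates all leaves below $w1$ and none below $w0$.

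Among any three leaves, exactly one pair has a lowest common ancestor $w$ that is not an ancestor of the third leaf. Color the triple by which of $L_w,R_w$ dominate the third leaf. Pass to the copy of depth $2h$ given by Fact 1, and name its nodes by strings again.

In this copy, either every $L_w$ dominates all leaves to the left of the subtree of $w$, or no $L_w$ dominates any such leaf. In the first case we say that $L$ *extends left*. The same alternative holds on the right, and for $R$. There are three cases.

*Case 1: $R$ extends left or $L$ extends right.* By symmetry assume the former. For $i\in[h]$ pick a leaf $y_i$ below $1^{i-1}0$. Then $R_{1^{i-1}}$ dominates $y_j$ exactly when $j\ne i$. So $C_h$ occurs.

*Case 2: Case 1 fails, $L$ extends left, and $R$ extends right.* For any two consecutive leaves, let $w$ be their lowest common ancestor. Then $L_w$ dominates exactly the leaves up to the first of them, and $R_w$ dominates exactly the others. So $D_h$ occurs.

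*Case 3: one of $L,R$ extends in neither direction.* By symmetry assume it is $L$. Then $L_w$ dominates exactly the leaves with prefix $w0$. Encode strings of length at most $h$ by replacing $0$ with $00$ and $1$ with $10$. Every nonempty encoded string ends in $0$, so $T_h$ occurs on the encoded leaves.

Each case contradicts tameness. ∎

The point set of $C_h$ is 1-critical, and that of $D_h$ is 2-critical. The point set of $T_k$ is $k$-critical, because the siblings of the $k$ non-root ancestors of a leaf cover all the other leaves. Together with Lemma 2, this gives:

**Theorem 1.** *In a tame class, $k$-critical sets have size $O(k^c)$ for some constant $c$. In any other class, $k$-critical sets of size $2^k$ occur for every $k\ge2$.*

Now run the algorithm on an $h$-tame graph. Assume $B\neq\emptyset$, since otherwise the instance is trivial. When Rule 1 no longer applies, $B$ is $\lfloor k(1+\ln|B|)\rfloor$-critical. Lemma 2 gives $|B|<(hk(1+\ln|B|))^H$, and so $|B|=O(k^{2H})$.

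No $h$ vertices are shattered by closed neighborhoods, since $C_h$ would occur on them. By the Sauer–Shelah lemma, there are $O(|B|^{h-1})$ distinct sets $N[v]\cap B$. After Rule 2, this also bounds the number of white vertices. We have proved:

**Theorem 2.** *For every $h$, $k$-Dominating Set has a polynomial kernel on $h$-tame graphs. The algorithm and its polynomial running time do not depend on $h$.*

## 3 A Dichotomy for Hereditary Classes

### 3.1 Adding sparse graphs to a tame class

An *incidence* of a pattern is a pair consisting of a point and a set that contains it. A *subpattern* is obtained by keeping some of the points and some of the sets.

**Lemma 3.** *Fix $c$ and $h$, and let $H$ be large enough. If a pattern of order $H$ has $n$ points and at most $cn$ marked incidences, then it has a subpattern of the same kind and of order $h$ with no marked incidence.*

*Proof.* For $C_H$ and $D_H$, choose $h$ indices uniformly at random. Keep these points and the sets defined by these indices, dropping sets that become empty. An incidence involves two distinct indices, so it survives with probability at most $h^2/H^2$.

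For $T_H$, choose $h$ of the $H$ positions at random and fix the other bits at random. Keep the $2^h$ points that agree with the fixed bits. Keep the sets given by prefixes of these points that end at a chosen position. An incidence survives with probability $2^{h-H}h/H$.

In each case the expected number of surviving marked incidences is $O(1/H)$. ∎

**Lemma 4.** *If $\mathcal C$ is tame, then so is $\mathcal C^{+d}$.*

*Proof.* Suppose that patterns of unbounded order occur in $\mathcal C^{+d}$. An occurrence with $n$ points involves at most $3n$ vertices, which span at most $3dn$ added edges. Mark the at most $6dn$ incidences given by these edges.

By Lemma 3, patterns of unbounded order occur even without the added edges. For $h\ge3$, the incidence graphs of $C_h$, of $D_h$, and of each half of $T_h$ are connected. So patterns of unbounded order occur inside single components, and hence in members of $\mathcal C$. ∎

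Call an occurrence *clean* if no point represents a set. At most $n$ incidences consist of a point and the set it represents. By Lemma 3, a class that is not tame has clean occurrences of every order of one kind of pattern.

### 3.2 Lower bounds for the three patterns

We use the criterion of Fortnow and Santhanam [13] and Dell and van Melkebeek [8]. We recall its proof because we apply it to non-uniform reductions.

**Fact 2.** *Let $L$ be NP-hard, let $L'$ be any language, and let $t=t(s)\ge1$ be polynomially bounded. Suppose that polynomial-size circuits map any $t$ strings of length $s$ to a string of length $O(t)$, which is in $L'$ exactly when some input is in $L$. Then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

*Proof.* Let $A$ be a nonempty set of no-instances of length $s$. Some output is produced by at least $2^{-O(t)}|A|^t$ tuples from $A^t$, so a constant fraction of $A$ appears in those tuples. Repeating this on the rest of $A$ gives $O(s)$ outputs outside $L'$ that account for all no-instances. With these outputs as advice, a certificate for $x\notin L$ is a tuple that contains $x$ and maps to one of them. ∎

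**Lemma 5.** *If $\mathcal C$ is hereditary and not tame, then $k$-Dominating Set has no polynomial kernel on $\mathcal C^{+5}$, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

*Proof.* Satisfiability is NP-hard when each variable occurs at most three times [22]. Take such formulas $\varphi_a$, for $a\in\{0,1\}^\ell$, padded to have $n$ variables and $m$ clauses each.

The graph will have *points* and *candidates*, and the candidates will be partitioned into $c$ *groups*. Add one guard vertex per group, adjacent to exactly that group. Add a vertex $z$ adjacent to all candidates, and a vertex $z'$ adjacent only to $z$. A dominating set of size at most $c+1$ has exactly one vertex in the closed neighborhood of each guard and of $z'$. We may replace $z'$ by $z$, and a guard by a member of its group. So the question is whether one candidate from each group can dominate all points. Edges between two points or between two candidates play no role.

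For $i\in[n]$ there is a group
$$X_i=\{x_{a,i,b}: a\in\{0,1\}^\ell,\ b\in\{0,1\}\}.$$
There are $m$ clause points. Join $x_{a,i,b}$ to the $j$th of them if giving variable $i$ the value $b$ satisfies clause $j$ of $\varphi_a$. It remains to force all choices from the groups $X_i$ to have the same index $a$, while allowing every such selection.

We use the kind of pattern that occurs cleanly in $\mathcal C$ with every order. By heredity, each of its subpatterns is realized by a member of $\mathcal C$ whose vertices are just the points and the representatives. The representatives will be candidates. These graphs have polynomial size and are built into the circuit.

*Co-matchings.* For each $i<n$, let $X_i$ be the representatives of a separate co-matching. Join the point missed by $x_{a,i,b}$ to $x_{a,i+1,0}$ and $x_{a,i+1,1}$. All these points are dominated exactly when consecutive choices have the same index.

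*Trees.* Take a tree of order $\ell+\lceil\log_2n\rceil$. For each $a$, keep $n$ points $y_{a,1},\dots,y_{a,n}$ with prefix $a$. Join $y_{a,i}$ to $x_{a,i,0}$ and $x_{a,i,1}$. For $j\in[\ell]$, the sets given by prefixes of length $j$ form a group, and we discard all other sets.

One choice from each of these $\ell$ groups covers the points of at most $2^\ell-1$ indices $a$. An uncovered index forces all choices from the $X_i$ to have that index. Conversely, the siblings along the path to $a$ cover all indices except $a$.

*Double ladders.* For each $j\in[\ell]$ take a separate ladder. Its points form consecutive blocks indexed by $w\in\{0,1\}^j$. It has two groups, $\{L_w\}$ and $\{R_w\}$, where $L_w$ dominates the blocks before $w$ and $R_w$ dominates those after $w$. This is a subpattern of a slightly longer double ladder.

For each $j$ add two parity points. The first is joined to the $L_w$ with $w$ ending in $0$ and the $R_w$ with $w$ ending in $1$. The second is joined to the other candidates of this ladder. Both are dominated exactly when the two chosen strings end in the same bit.

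For $j<\ell$, block $w$ has two points. One is joined to $L_{w0},L_{w1}$ and the other to $R_{w0},R_{w1}$. By induction on $j$, the two choices in ladder $j$ have the same string, and it extends the string of ladder $j-1$ by a freely chosen bit. In the last ladder, block $a$ consists of $y_{a,1},\dots,y_{a,n}$, joined to the $X_i$ as in the tree case. The one undominated block forces a common index.

In all three cases $c\le n+2\ell$, and the instance is positive exactly when some $\varphi_a$ is satisfiable. Order the pattern points first, the candidates next, and all other vertices last. Each vertex then has at most five added edges to later vertices, so the graph is in $\mathcal C^{+5}$.

A polynomial kernel would have $(n+\ell)^{O(1)}$ bits. Fact 2 applies with $t=2^\ell$ a large enough polynomial. ∎

Theorem 2 and Lemmas 4 and 5 give:

**Theorem 3.** *Assume $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. For a hereditary class $\mathcal C$, the following are equivalent.*

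1. *$\mathcal C$ is tame.*
2. *$k$-Dominating Set has a polynomial kernel on $\mathcal C^{+d}$ for every $d$.*
3. *$k$-Dominating Set has a polynomial kernel on $\mathcal C^{+5}$.*

## 4 A Polynomial Kernel for Weakly Closed Graphs Excluding a Trivially Perfect Graph

A graph is *weakly $\gamma$-closed* [14] if its vertices can be ordered so that the following holds.

> $(*)$ Among any $\gamma$ common neighbors of two distinct nonadjacent vertices, at least one precedes both of them.

The *ancestor graph* of a rooted forest joins each node to its proper ancestors. Such graphs are called *trivially perfect*. Each is an induced subgraph of the ancestor graph of a deep enough complete binary tree.

**Lemma 6.** *For every $\gamma$ and every trivially perfect graph $F$, the weakly $\gamma$-closed graphs with no induced $F$ form a tame class.*

*Proof.* By Section 3.1, it suffices to exclude large clean occurrences.

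A large co-matching or double ladder gives points $y_i$ and vertices $L_i,R_i$, both nonadjacent to $y_i$. Here $L_i$ is adjacent to $y_j$ for $j<i$, and $R_i$ is adjacent to $y_j$ for $j>i$. By Ramsey's theorem, keep $m=\gamma+2$ indices so that adjacency and order between vertices with indices $i<j$ depend only on their letters. By symmetry, assume that $y_1,\dots,y_m$ appear in this order.

The points cannot form a clique, by $(*)$ for $y_1,R_1$. So they are independent. Apply $(*)$ to $y_1,y_2$ and to $y_{m-1},y_m$. This shows that, for $i<j$, $L_j$ precedes $y_i$ and $R_i$ precedes $y_j$. Thus $R_1$ and $L_m$ have $\gamma$ later common neighbors and must be adjacent. Hence $R_i$ is adjacent to $L_j$ whenever $i<j$.

Now $(*)$ for $y_m,L_m$ shows that $R_i$ precedes $L_j$ for $i<j$, while $(*)$ for $y_1,R_1$ shows the opposite. This is a contradiction.

Next take a large tree pattern, and let $L_w$ represent the set with prefix $w0$. For a set of at most four leaves, list these leaves and the vertices $L_w$ at their pairwise lowest common ancestors. Color the set by the adjacencies and the order among the listed vertices. By Fact 1, pass to a copy of large depth $D$ in which the color depends only on the shape.

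1. *The leaves are independent.* The order is monotone on the leaves, so the earliest leaf is $0^D$ or $1^D$. It is not adjacent to $L_1$. If the leaves formed a clique, these two vertices would violate $(*)$.
2. *Each $L_w$ precedes the leaves below $w0$.* Apply $(*)$ to $0^D$ and $0^{D-1}1$, with common neighbors $L_{0^i}$ for $i\le D-2$.
3. *$L_w$ is adjacent to $L_{w'}$ if $w'$ has prefix $w0$.* For the empty string $w$ and $w'=0$, these vertices have at least $\gamma$ later common neighbors. The other pairs have the same shape.
4. *$L_w$ is not adjacent to $L_{w'}$ if neither string is a prefix of the other.* Otherwise all such pairs are adjacent. Apply $(*)$ to $L_0$ and $10^{D-1}$, with common neighbors $L_{10^i}$. This shows that the right member of each such pair precedes the left one. Applying $(*)$ to $L_1$ and $0^D$ shows the opposite.

Consider the vertices $L_w$ for which $w0$ is a concatenation of blocks $00$ and $10$. By items 3 and 4, they induce the ancestor graph of two deep complete binary trees. This graph contains $F$, a contradiction. ∎

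**Corollary 1.** *For every $\gamma$ and every trivially perfect graph $F$, $k$-Dominating Set has a polynomial kernel on weakly $\gamma$-closed graphs with no induced $F$.*

Split graphs exclude $2K_2$ and bipartite graphs exclude $K_3$. So the corollary covers these cases from [16], though with a larger exponent.

## 5 No Polynomial Kernel for Weakly Closed Graphs

In Lemma 5, guards stopped a solution from using two sets near the root of the tree to cover everything. This is not available in a weakly closed graph: by $(*)$, a vertex with many neighbors among the later neighbors of a node is itself adjacent to that node.

We therefore use many trees. A selection gadget forces a choice in each tree, and evading any number of these choices costs at least that many extra vertices. One round of the construction combines at least $p$ instances of parameter about $p$ into one of parameter $p^{1+o(1)}$. Iterating it gives the lower bound.

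### 5.1 An intermediate problem

**Definition 2.** A *forest instance* consists of a rooted forest, a set of points and a budget $k$. Each point has a *home* node and at most three *links*, which are also nodes. We require:

- (F1) Among the points linked to any one node, no two have their homes in the same tree.
- (F2) No two points have two links in common.

A node *covers* a point if it is one of its links or an ancestor of its home. The instance is positive if at most $k$ nodes cover all points.

**Lemma 7.** *A forest instance with budget $k$ can be transformed in polynomial time into an equivalent instance of Dominating Set with parameter $k+1$ on a weakly 5-closed graph.*

*Proof.* Take the ancestor graph of the forest, and join each point to the nodes that cover it. Add $z$, adjacent to all nodes, and $z'$, adjacent only to $z$. In a dominating set we may replace $z'$ by $z$, and then each point by its home. This proves equivalence.

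Order the nodes by nondecreasing depth, followed by $z$, $z'$ and the points. Let $u$ precede a nonadjacent vertex $v$. We show that at most four of their common neighbors come after $u$. If $u$ is not a node, it has at most one later neighbor. So let $u$ be a node. Its later neighbors are its proper descendants, the points it covers, and $z$.

If $v=z'$, the only common neighbor is $z$.

If $v$ is a point, no descendant of $u$ is an ancestor of the home of $v$, since $u$ would then cover $v$. So each later common neighbor is one of the at most three links of $v$.

If $v$ is a node, it is adjacent to no descendant of $u$, and no home lies below both $u$ and $v$. By (F2), at most one point is linked to both. By (F1), at most one point is linked to $u$ and has its home below $v$, and the same holds with $u,v$ exchanged. Together with $z$, this gives at most four common neighbors. ∎

### 5.2 A robust selection gadget

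The pairs in the next lemma form the induced matchings of Ruzsa and Szemerédi [21]. Progression-free sets were brought into kernel lower bounds by Dell and van Melkebeek [8]. We combine them with a conflict graph as in [12], and with equality constraints along an expanding graph as in [19].

**Lemma 8.** *Let $K=2^\ell$ with $\ell\ge1$, and let $A\subseteq\{0,\dots,K/2-1\}$ contain no nontrivial three-term arithmetic progression. In time polynomial in $K$ we can construct a graph $\Gamma$ with $K\ell^{O(1)}$ vertices and edges, an integer $b$, and vertex pairs $e_{a,\beta}$ for $a\in\mathbb Z_K$ and $\beta\in A$, with the following properties.*

1. *The pairs are distinct. Two pairs with the same $a$, or with the same $\beta$, are disjoint.*
2. *For every $a$, some vertex cover of size $b$ meets $e_{a',\beta}$ exactly when $a'\ne a$.*
3. *For every vertex cover $S$, there is an $a$ such that $S$ meets at most $|S|-b$ of the pairs $e_{a,\beta}$, $\beta\in A$.*

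*Proof.* We first describe a constraint system that shifts the sets $A$ and $2A=\{2\beta:\beta\in A\}$ by a common amount in $\mathbb Z_K$.

There is a variable $v_{i,x}$ for each $0\le i\le\ell$ and $x\in\mathbb Z_K$. Its value consists of two *data bits* and, if $i\ge1$, a *control bit*. The variable $v_{0,x}$ has only one allowed value, whose bits record whether $x\in A$ and whether $x\in2A$. There are also Boolean output variables $o^1_x$ and $o^2_x$. The constraints are:

- For $i\ge1$, $v_{i,x}$ and $v_{i,x'}$ have the same control bit if the binary expansions of $x$ and $x'$ differ in one position.
- If $v_{i,x}$ has control bit $c$, then it has the same data as $v_{i-1,\,x-c2^{i-1}}$.
- The value of $o^j_x$ is the $j$th data bit of $v_{\ell,x}$.

Each constraint amounts to forbidding certain pairs of values on pairs of variables. For $a=\sum_{i=1}^{\ell}a_i2^{i-1}$, giving all of layer $i$ the control bit $a_i$ determines a satisfying assignment $\sigma_a$. In it, $o^j_x=1$ exactly when $x\in a+jA$.

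Put $W=2(\ell+1)$. The graph $\Gamma$ has $W$ copies of each variable–value pair. Two vertices are adjacent if they give different values to the same variable, or form a forbidden pair. Each variable is constrained with $O(\ell)$ others, which gives the size bound.

Let $\nu$ be the number of variables and put $b=|V(\Gamma)|-W\nu$. Let $e_{a,\beta}$ consist of the first copy of $(o^1_{a+\beta},1)$ and the first copy of $(o^2_{a+2\beta},1)$.

*Property 1.* The positions $a+\beta$ and $a+2\beta$ determine $\beta$ and $a$. For fixed $\beta$, each position determines $a$. For fixed $a$, each position determines $\beta$, because $0\le2\beta<K$.

*Property 2.* Take all vertices except the copies of the values in $\sigma_a$. This is a vertex cover of size $b$. It misses $e_{a',\beta}$ exactly when there are $\beta_1,\beta_2\in A$ with
$$a'+\beta\equiv a+\beta_1,\qquad a'+2\beta\equiv a+2\beta_2\pmod K.$$
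This holds if $a'=a$. Conversely, it implies $\beta+\beta_1\equiv2\beta_2$. Both sides lie in $[0,K)$, so they are equal as integers. Hence $\beta=\beta_1=\beta_2$ and $a'=a$.

*Property 3.* The independent set $I=V(\Gamma)\setminus S$ gives each variable at most one value. Call a variable *blank* if it gets none. Let $\omega$ be the number of blank variables, and $\omega_i$ the number in layer $i$. Let $\mu$ be the number of copies of assigned values that are missing from $I$. Then
$$|S|-b=W\nu-|I|=W\omega+\mu.$$

Let $a_i$ be a most frequent control bit among the nonblank variables of layer $i$, and put $a=\sum_ia_i2^{i-1}$. The variables of layer $i$ with the other control bit form at most half of an $\ell$-dimensional hypercube. By the edge-isoperimetric inequality for the hypercube, the number of edges leaving this set is at least its size. All these edges end at blank variables. So the set has size at most $\ell\omega_i$.

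Call a variable *wrong* if it is blank or disagrees with $\sigma_a$. Layer $0$ has $\omega_0$ wrong variables. A nonblank $v_{i,x}$ with control bit $a_i$ can be wrong only if $v_{i-1,\,x-a_i2^{i-1}}$ is wrong. Hence layer $i$ has at most $(\ell+1)\omega_i$ more wrong variables than layer $i-1$. A nonblank output can be wrong only if its variable in layer $\ell$ is wrong. So at most $2(\ell+1)\omega=W\omega$ outputs are wrong, including the blank ones.

If $S$ meets $e_{a,\beta}$, then one of its two output variables is wrong, or has value $1$ with its first copy missing from $I$. Different $\beta$ use different output variables. So $S$ meets at most $W\omega+\mu$ of these pairs. ∎

### 5.3 The composition

**Fact 3** (Behrend [2]). *A subset of $\{0,\dots,K/2-1\}$ of size $K/2^{O(\sqrt{\log K})}$ with no nontrivial three-term arithmetic progression can be constructed in time polynomial in $K$.*

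**Lemma 9.** *For every $p$ there are integers $K,p',\Delta$ between $p$ and $p^{1+o(1)}$ with the following property. Given $K$ forest instances, each with $p$ trees and budget $k$, we can construct in polynomial time a forest instance with $p'$ trees and budget $k+\Delta$ that is positive exactly when some input is.*

*Proof.* Choose the least $\ell$ for which Fact 3, with $K=2^\ell$, provides a progression-free set $A$ of size $p\ell$. Then $p\le K\le p^{1+o(1)}$. Identify $A$ with $[p]\times[\ell]$ and $\mathbb Z_K$ with $\{0,1\}^\ell$. Call the inputs $I_a$, for $a\in\mathbb Z_K$. Take $\Gamma$, $b$ and the pairs $e_{a,\beta}$ from Lemma 8, and put $\Delta=b+p\ell$.

Start from the disjoint union of the inputs and make three additions.

1. For each $j\in[p]$, create a complete binary tree of depth $\ell$ with leaves $(j,a)$. Make the root of the $j$th tree of $I_a$ a child of $(j,a)$. For $\beta=(j,i)$, let $s_{a,\beta}$ be the sibling of the depth-$i$ ancestor of $(j,a)$.
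2. Make each vertex of $\Gamma$ a one-node tree. Make each edge of $\Gamma$ a point linked to its two ends, with a private one-node tree as its home.
3. For each $(a,\beta)$, create a point $q_{a,\beta}$ linked to $s_{a,\beta}$ and to both vertices of $e_{a,\beta}$. Say that two such points *conflict* if they have the same $a$, the same $\beta$, or a common link in $\Gamma$. By property 1, each has fewer than $4K$ conflicts. Color them greedily with $4K$ colors so that conflicting points differ. For each color, create a one-node tree that is the home of all points of that color.

The number of trees is $p'=p+|V(\Gamma)|+|E(\Gamma)|+4K\le p^{1+o(1)}$.

*The result is a forest instance.* An old node is linked only to points of its own input, and distinct trees of an input remain in distinct trees. The points linked to a node of a new binary tree have the same $\beta$, so their homes differ. The points linked to a vertex of $\Gamma$ have different homes by steps 2 and 3. This proves (F1).

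For (F2), the pairs $e_{a,\beta}$ are distinct, and by property 2 none is an edge of $\Gamma$. Two points that share a link in a new binary tree have the same $\beta$, so their pairs are disjoint.

*Suppose that $I_a$ is positive.* Take a solution of $I_a$, the vertex cover for $a$ from property 2, and the $p\ell$ nodes $s_{a,\beta}$. The vertex cover handles the edge points and all $q_{a',\beta}$ with $a'\ne a$. The nodes $s_{a,\beta}$ cover the points $q_{a,\beta}$. They also include an ancestor of each leaf $(j,a')$ with $a'\ne a$, so they cover all points of the other inputs. The total size is at most $k+\Delta$.

*Suppose that $S$ covers all points and $|S|\le k+\Delta$.* Replace any chosen home of an edge point by an end of that edge. Then $S\cap V(\Gamma)$ is a vertex cover. Write its size as $b+\delta$, and take $a$ from property 3.

Let $g$ be the number of color nodes in $S$. For this $a$, each color node covers at most one point $q_{a,\beta}$, and $S\cap V(\Gamma)$ covers at most $\delta$ of them. So $S$ contains at least $p\ell-\delta-g$ of the distinct nodes $s_{a,\beta}$.

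Let $S_a$ be the set of nodes of $I_a$ in $S$. Let $m$ be the number of nodes of $S$ that are ancestors of some $(j,a)$. The five kinds of nodes we have counted are disjoint, so
$$k+b+p\ell\ \ge\ |S|\ \ge\ (b+\delta)+g+(p\ell-\delta-g)+m+|S_a|.$$
Thus $m+|S_a|\le k$.

Only $S_a$ and these $m$ ancestors can cover points of $I_a$. Replace each chosen ancestor of $(j,a)$ by the root of the $j$th tree of $I_a$. This gives a solution of $I_a$. ∎

**Theorem 4.** *$k$-Dominating Set has no polynomial kernel on weakly 5-closed graphs, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*

*Proof.* Suppose that there is a kernel with $O(k^c)$ bits, for an integer $c\ge1$.

Step 2 of Lemma 9 turns any instance of Vertex Cover into an equivalent forest instance. Pad with isolated edges, each of which raises the budget by one, and with isolated nodes. Then all Vertex Cover instances of length $s$ give forest instances with the same number $p$ of trees and the same budget $k\le p$, where $s\le p\le s^{O(1)}$.

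Take $t=p^{2c}$ such instances. Apply Lemma 9 in $2c$ rounds, each time combining the current instances in groups of the required size and repeating instances where needed. Each group has size at least $p$, so one instance remains. The number of rounds is constant. Hence this takes polynomial time, and the final budget is $p^{1+o(1)}=O(p^2)$.

Now apply Lemma 7 and the kernel. The result has $O(p^{2c})=O(t)$ bits and is positive exactly when some input is. Fact 2 completes the proof. ∎

## 6 Conclusions and Future Work

Three patterns decide whether critical sets have polynomial size. For hereditary classes they also decide whether $k$-Dominating Set keeps a polynomial kernel under disjoint unions and sparse additions, assuming $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. Excluding two of them was known to give an FPT algorithm [5]. The binary tree is the further obstacle to polynomial kernels. It is the only one of the three present in weakly closed graphs, and Theorem 4 shows that these graphs have no polynomial kernel under the same assumption.

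Three questions remain. First, the exponent in Theorem 2 comes from a Ramsey theorem, and it would be useful to know whether it can be polynomial in $h$. Second, Theorem 4 leaves weak closure at most 4 undecided. Third, Theorem 3 does not classify a non-tame class $\mathcal C$ itself, only $\mathcal C^{+5}$. Lemma 8 may help with other such classes in which guards cannot be added.
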